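\documentstyle[pre,aps]{revtex}
\tighten
\begin{document}
\draft

\title{Growth rates of spatial modes on a ramified electrodeposition front}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The linear stability problem for the envelope of a ramified electrodeposit is solved in closed form, with unsteady diffusion, migration, electroconvective slip and a general local growth law. Long waves grow at the rate $vk(1-sk+\cdots)$. Here $v$ is the anion drift velocity, proportional to the ratio of current $I$ to concentration $c$, and $s$ is fixed by the polarization curve. Slip of any strength enters only at order $k^3$, where it is stabilizing. For voltage-controlled growth without flow, the exact rate depends on $I$ and $c$ only through $I/c$ and is within 15\% of the Barkey--Muller--Tobias form at every unstable wave number. Its prefactor is about 300 times theirs in the experiment of J.~R. de Bruyn [Phys. Rev. E {\bf 53}, R5561 (1996)]. This is most of the thousandfold excess that was attributed there to electroconvection.
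\end{abstract}

A surface that grows by collecting material from its surroundings tends to roughen, because a protrusion collects more than its share. Capillarity opposes this at short wavelengths, and the competition produces the Mullins--Sekerka instability \cite{ms}. For electrochemical deposition, Barkey, Muller, and Tobias (BMT) \cite{bmt} included the electrode overpotentials and obtained, for wave number $k$, the growth rate
\begin{equation}
\beta_B(k)=\frac{qk(1-rk^2)}{1+sk}.
\label{BMT}
\end{equation}

De Bruyn \cite{db} tested Eq.~(\ref{BMT}) on copper aggregates grown in thin layers of CuSO$_4$ solution. The form fitted the data, but $q$ exceeded its predicted value by three orders of magnitude. The largest growth rate varied as $(I/c)^\delta$ with $\delta=1.37\pm0.08$, whereas $I^2/c$ was expected. Electroconvection was proposed as the likely cause.

The theory has since been extended to include migration \cite{sb}, a time-dependent base state \cite{trans}, space charge \cite{nb}, electroconvection \cite{koch}, and surface films \cite{zv}. These analyses concern compact metal, which advances at the speed $\Omega j_0/nF$. Here $\Omega$ is the molar volume, $j_0$ the mean current density, $n$ the valence, and $F$ the Faraday constant. The envelope of a ramified deposit is much faster. It follows the retreating anions at their drift velocity \cite{chaz},
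\begin{equation}
v=\frac{t_-j_0}{nFc},
\label{v}
\end{equation}
where $t_-$ is their transference number, and an exponential diffusion layer travels ahead of it \cite{wave}.

The envelope has been studied with Ohmic, drift-diffusion and mean-field models \cite{env}. An Ohmic front whose speed is proportional to the local current has the familiar Laplacian rate $\beta=vk$. The closest earlier analysis is that of Nicoli, Castro, and Cuerno \cite{ncc}. They retain the travelling diffusion layer, but take the deposit density and the overpotential to be uniform. They find $q\simeq v$, $s\simeq0$ for instantaneous attachment, and $\beta\propto k^2$, that is $q=0$, for any finite attachment rate.

Here I solve for the concentration, the potential and the electroconvective flow together, without prescribing the density of the deposit. I first derive an exact nonlinear balance that identifies $v$ as the scale of $q$. I then obtain the dispersion relation at all wave numbers, prove bounds on its roots, and compare with Ref.~\cite{db}.

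Let the cell occupy $x>0$, $0<z<d$, with the original cathode an equipotential at $x=0$ and with periodic conditions along $y$. The anions have concentration $C_-$, flux ${\bf N}$, mobility $\mu$ and diffusivity $D_-$. The potential is $\phi$. The fluid velocity ${\bf u}$ is divergence free and does not cross solid surfaces; the small volume change on deposition is neglected. Set $C_-$, ${\bf N}$ and ${\bf u}$ to zero in the metal. Write $\langle\cdots\rangle$ for the integral over $x$, averaged over $y$ and $z$. Since anions leave the cathode region with flux $cv$, the depleted region has mean depth $\langle1-C_-/c\rangle=vt$. For $k>0$, define its Fourier amplitude by
\begin{equation}
H_k=\langle(1-C_-/c)f\rangle,\qquad f=e^{-k(x-vt)-iky}.
\end{equation}
For a sharp front displaced from $x=vt$ by much less than $1/k$, this is the ordinary Fourier coefficient of the displacement. The harmonic weight is borrowed from Richardson's treatment of Hele-Shaw flow \cite{rich}.

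Conservation of anions gives $dH_k/dt=kvH_k-\langle{\bf N}\cdot\nabla f\rangle/c$. Integration by parts gives $\langle{\bf u}\cdot\nabla f\rangle=0$. It also gives $\langle\nabla\phi\cdot\nabla f\rangle=0$, because $\nabla^2f=0$ and $\phi$ is uniform at $x=0$. Therefore
\begin{equation}
\frac{dH_k}{dt}=k(vH_k-X_k),\qquad
X_k=\langle(X_x+iX_y)f\rangle,\qquad
{\bf X}=\mu\nabla\phi+{\bf u}-{\bf N}/c .
\label{sum}
\end{equation}
This holds at any amplitude and for any morphology, kinetics, space charge or flow, including buoyant flow.

In the liquid, ${\bf X}=(1-C_-/c)(\mu\nabla\phi+{\bf u})+D_-\nabla C_-/c$. Thus ${\bf X}$ vanishes in undepleted electrolyte, however strongly it is stirred. It also vanishes in a stagnant, field-free deposit that contains no anions. If $|X_k|\le v\ell$ for some length $\ell$, integration of Eq.~(\ref{sum}) yields $|H_k(t)e^{-vkt}-H_k(0)|\le\ell$. Likewise, any family of modes for which $X_k/H_k\to0$ as $k\to0$ has $q=v$. That condition is natural, since a rigid shift of the front leaves $\langle{\bf X}\rangle$ unchanged, but it is not assumed below.

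To obtain the whole dispersion relation I use a two-dimensional model. The deposit is an equipotential, $\phi=0$. Ahead of its envelope is a dilute, neutral, symmetric binary electrolyte with concentration $C$ and ambipolar diffusivity $D$. As in Ref.~\cite{rz}, I work with the electrochemical potential of the anions, here written $\psi=\mu\phi-D_-\ln C$. The Nernst--Planck equations become
\begin{equation}
\partial_tC+{\bf u}\cdot\nabla C=D\nabla^2C=-\nabla\cdot(C\nabla\psi).
\label{np}
\end{equation}
Far ahead, $C\to c$ and $\partial_x\psi\to v$. Growth is transport limited, so $C=0$ on the envelope. No anions cross the envelope, which requires $\psi$ to be bounded there. The local current density is $j=(nFD/t_-)\partial_nC$. The surface value $V=\psi/\mu$ measures the voltage across the thin charged zone at the tips.

The small-scale structure of the deposit enters through a local growth law $V={\cal V}(v_n,j,K)$, where $v_n$ is the normal speed of the envelope and $K$ its curvature. Only three derivatives of ${\cal V}$ are needed, and I write
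\begin{equation}
a=\frac{\mu v}{D}\frac{\partial{\cal V}}{\partial v_n},\qquad
a\chi=-\frac{\mu j_0}{D}\frac{\partial{\cal V}}{\partial j},\qquad
r=\frac{\mu}{v}\frac{\partial{\cal V}}{\partial K},\qquad
s=a(1-\chi)\frac{D}{v}.
\label{coef}
\end{equation}
I assume $a\ge0$, $r\ge0$ and $0\le\chi\le1$. At $\chi=0$ the speed is controlled by the voltage. At $\chi=1$, $a\to\infty$, it is proportional to the current, as for a deposit of fixed density. Along the family of planar fronts at fixed $c$ one has $v\propto j_0$, so
\begin{equation}
s=\kappa\,dV/dj_0,
\label{wagner}
\end{equation}
where $\kappa=\mu j_0/v$ is the bulk conductivity. Thus $s$ can be measured independently from the polarization curve.

For the calculation I measure lengths in $D/v$, times in $D/v^2$, $C$ in $c$, and $\psi$ in $D$. With $\xi=x-t$, the planar front is $C_0=1-e^{-\xi}$, $\psi_0=\xi+{\rm const}$, ${\bf u}=0$. Displace it by $he^{iky+\beta t}$, with ${\rm Re}\,\beta\ge0$. Let $C_1$, $\psi_1$ and $U$ be the perturbations of $C$, $\psi$ and $u_x$, all of which decay at large $\xi$. Equation~(\ref{np}) gives
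\begin{eqnarray}
C_1''+C_1'-(\beta+k^2)C_1&=&Ue^{-\xi},\label{lc}\\
L\psi_1\equiv(C_0\psi_1')'-k^2C_0\psi_1&=&-\beta C_1-Ue^{-\xi},\label{lp}
\end{eqnarray}
with $C_1(0)=-h$. On the displaced front, the relative change of current is $J=C_1'(0)-h$ and the change of $\psi$ is $\Psi=\psi_1(0)+h$. The growth law reads
\begin{equation}
\Psi=a(\beta h-\chi J)+rk^2h.
\label{law}
\end{equation}

Electroconvection is represented by a tangential slip $u_y=-ikS$ at the envelope, where
\begin{equation}
S=PJ+Q\Psi,\qquad P,Q\ge0.
\label{slip}
\end{equation}
The first term is the slip of Rubinstein and Zaltzman \cite{rz}. For a smooth surface $P=\epsilon V^2/8\eta D$, with $\epsilon$ the permittivity and $\eta$ the viscosity. The second term allows the tangential field to drag the charged zone. I leave both coefficients arbitrary and omit buoyancy. The flow obeys the Stokes equations with the drag $-12\eta{\bf u}/d^2$ of the plates, and does not penetrate the deposit. Then $(\partial_\xi^2-k^2)(\partial_\xi^2-m^2)U=0$, with $U(0)=0$ and $U'(0)=-k^2S$, so
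\begin{equation}
U=-k^2S\,\frac{e^{-k\xi}-e^{-m\xi}}{m-k},\qquad
m^2=k^2+m_0^2,\qquad m_0=\frac{\sqrt{12}\,D}{vd}.
\end{equation}
Here and below, quotients with coincident arguments are understood as limits.

Introduce
\begin{equation}
\lambda=\frac12+\sqrt{\frac14+k^2+\beta},\qquad
\nu=\lambda-1,\qquad \beta_p=p^2-p-k^2,
\end{equation}
and let $\lambda_0$ be the value of $\lambda$ at $\beta=0$. Note that $\lambda\nu=\beta+k^2$, that ${\rm Re}\,\lambda\ge\lambda_0>\max(1,k)$, and that $\beta_{k+1}=k$. The solution of Eq.~(\ref{lc}) is
\begin{equation}
C_1=-he^{-\lambda\xi}+k^2S\,\frac{G_{k+1}-G_{m+1}}{m-k},\qquad
G_p=\frac{e^{-p\xi}-e^{-\lambda\xi}}{\beta-\beta_p}.
\end{equation}
Since $G_p'(0)=1/(\lambda+p-1)$,
\begin{equation}
J=\nu h+BS,\qquad B=\frac{k^2}{(\lambda+k)(\lambda+m)}.
\label{J}
\end{equation}

Equation~(\ref{lp}) is singular at the front, but only $\psi_1(0)$ is required. The decaying solution of $Lw=0$ is the hypergeometric series $w=\sum_{l\ge0}w_le^{-(k+l)\xi}$. Substitution gives $l(2k+l)w_l=(l-1+k+\lambda_0)(l+k-\lambda_0)w_{l-1}$, and I take
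\begin{equation}
w_l=\frac{\Gamma(l+k+\lambda_0)\,\Gamma(l+k+1-\lambda_0)}{l!\;\Gamma(l+2k+1)}>0 .
\label{wl}
\end{equation}
By Stirling's formula $lw_l\to1$. Hence $w\sim-\ln\xi$ and $C_0w'\to-1$ as $\xi\to0$. Because $w$ is unbounded, the bounded decaying solution of Eq.~(\ref{lp}) is unique. For any decaying $g$ that is regular at the front, Green's identity gives
\begin{equation}
g(0)=-\int_0^\infty w\,Lg\,d\xi .
\label{green}
\end{equation}
Define
\begin{equation}
W(p)=\int_0^\infty we^{-p\xi}d\xi=\sum_{l\ge0}\frac{w_l}{p+k+l},\qquad
\Phi(\beta)=\beta W(\lambda).
\label{W}
\end{equation}
The choice $g=e^{-k\xi}$, for which $Lg=-ke^{-(k+1)\xi}$, yields
\begin{equation}
\Phi(k)=kW(k+1)=1 .
\label{key}
\end{equation}

Now take $g=\psi_1$. We have $e^{-p\xi}-\beta G_p=(\beta e^{-\lambda\xi}-\beta_pe^{-p\xi})/(\beta-\beta_p)$, and the integral of this against $w$ is the divided difference $\Phi[\beta_p,\beta]$. Using $\beta_{m+1}-k=(m-k)(m+k+1)$, one finds
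\begin{equation}
\Psi=(1-\Phi)h-MS,\qquad M=-k^2(m+k+1)\,\Phi[k,\beta_{m+1},\beta],
\label{Psi}
\end{equation}
where the last factor is a second divided difference. Equations (\ref{law}), (\ref{slip}), (\ref{J}) and (\ref{Psi}) have a nonzero solution precisely when
\begin{equation}
(1-PB+QM)\,{\cal F}=(a\chi B-M)\,[P\nu+Q(1-\Phi)],
\label{disp}
\end{equation}
with
\begin{equation}
{\cal F}(\beta)=\Phi+a(\beta-\chi\nu)+rk^2-1 .
\end{equation}
Equation~(\ref{disp}) is the exact dispersion relation of the model.

Its roots can be located because the $w_l$ are positive. If $0<\arg\beta<\pi$, then $0<\arg(\lambda+k+l)<\frac12\arg\beta$. Every term of $\Phi$ therefore has its argument between $\frac12\arg\beta$ and $\arg\beta$. So $\Phi$ is analytic off the negative axis, is positive on the positive axis, vanishes at zero, and maps the upper half plane into itself. Any such function has the representation \cite{ssv}
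\begin{equation}
\Phi=b_0\beta+\int_0^\infty\frac{\beta\,d\rho(\tau)}{\beta+\tau},
\end{equation}
with $b_0\ge0$ and $\rho$ a nonnegative measure. In particular, $\Phi$ is strictly increasing for $\beta\ge0$, and
\begin{equation}
M=k^2(m+k+1)\int_0^\infty\frac{\tau\,d\rho(\tau)}{(k+\tau)(\beta_{m+1}+\tau)(\beta+\tau)} .
\end{equation}
Hence $M\ge0$ for real $\beta\ge0$, and $|M(\beta)|\le M(0)$ for ${\rm Re}\,\beta\ge0$.

Consider first a front without flow, $P=Q=0$, for which ${\cal F}=0$. {\it At each $k$ there is at most one unstable mode. It is real, and its growth rate does not exceed $vk$.} Indeed, for ${\rm Im}\,\beta>0$ we have ${\rm Im}\,\Phi>0$ and ${\rm Im}(\beta-\chi\nu)=(2\,{\rm Re}\,\lambda-1-\chi)\,{\rm Im}\,\lambda>0$. This and its complex conjugate exclude nonreal roots. On the positive axis ${\cal F}$ is strictly increasing, since $d\nu/d\beta<1$. By Eq.~(\ref{key}), ${\cal F}(k)=sk+rk^2\ge0$. A positive root therefore exists exactly when ${\cal F}(0)<0$, that is, when $rk^2<1+a\chi(\lambda_0-1)$, and it lies in $(0,k]$.

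For voltage-controlled growth, $\chi=0$, this root satisfies
\begin{equation}
\beta=\frac{k(1-rk^2)}{kW(\lambda)+sk}.
\end{equation}
Here $\lambda_0<\lambda\le k+1$. Comparing $W(\lambda)$ with $W(k+1)=1/k$ term by term gives
\begin{equation}
1\le kW(\lambda)\le\frac{2k+1}{\lambda_0+k}
=1+\frac{1}{3+\omega+2/\omega}\le4-2\sqrt2,
\end{equation}
where $\omega=2k+\sqrt{1+4k^2}-1$. Consequently, in physical units,
\begin{equation}
\frac{2+\sqrt2}{4}\,\frac{vk(1-rk^2)}{1+sk}\;\le\;\beta(k)\;\le\;\frac{vk(1-rk^2)}{1+sk}
\label{band}
\end{equation}
throughout the unstable band $0<k<r^{-1/2}$, for all $r$ and $s$. The constant on the left exceeds $0.85$. The BMT form, with $q=v$, thus holds to 15\% at every $kD/v$, although neither a compact deposit nor quasistatic diffusion has been assumed.

Next restore the flow. {\it For any fixed $P$, $Q$ and growth law, and all sufficiently small $k$, there is exactly one mode with ${\rm Re}\,\beta\ge0$.} In physical units, with $\ell_D=D/v$, its growth rate is
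\begin{equation}
\beta=vk\left[1-sk+\left(s^2-s\ell_D-r-\frac{P\ell_D^2+Qs\ell_D}{1+m_0}\right)k^2+O(k^3)\right].
\label{long}
\end{equation}
Electroconvection changes neither $q$ nor $s$. At the first order at which it appears, it acts as an additional surface tension.

To prove this, note from Eq.~(\ref{wl}) that $kw_0$ and the $w_l$ with $l\ge1$ are analytic near $k=0$, with $kw_0\to1$ and $w_l=O(1/l)$ uniformly. Hence $k\Phi$ is analytic there, and reduces to $\beta/\lambda=\nu$ at $k=0$. At $k=0$, $\nu$ has unit slope at $\beta=0$ and equals $m_0$ at $\beta=m_0^2+m_0$. The divided difference in Eq.~(\ref{Psi}) then gives
\begin{equation}
M=\frac{k}{1+m_0}+O(k^2)\qquad\mbox{for }\beta=O(k).
\label{Msmall}
\end{equation}
It follows that $|M|\le M(0)=O(k)$ in the whole right half plane, where also $|B|\le k^2$.

All terms of $\Phi$ lie in the same quadrant as $\beta$, so $|\Phi+a\beta|\ge|\Phi|\ge w_0|\beta|/|\lambda+k|$. This implies $|\nu|=|\beta+k^2|/|\lambda|=O(k)(1+|\Phi|)$. Equation~(\ref{disp}) now reads $\Phi+a\beta=1+O(k)(1+|\Phi|)$, uniformly in $\beta$. Thus $\Phi$ is bounded at every root, so $\nu$ and $\beta$ are $O(k)$. Then $\Phi=(\beta/k)[1+O(k)]$, and every root has $\beta/k=1+O(k)$. In the variables $\beta/k$ and $k$, Eq.~(\ref{disp}) is analytic near $(1,0)$ and reduces to $\beta/k-1=0$ at $k=0$. The implicit function theorem gives existence and uniqueness.

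For the coefficients, Eqs.~(\ref{W}) and (\ref{key}) give $kW(\lambda)=1+(k-\nu)[1+O(k)]$, where $k-\nu=(k-\beta)/(\nu+k+1)=O(k^2)$. The right side of Eq.~(\ref{disp}) is $O(k^2)$, so $\beta=k-sk^2+e_3k^3+\cdots$ for some $e_3$. Substitution yields
\begin{equation}
\Phi=1-sk+(e_3+s)k^2+O(k^3),\qquad
{\cal F}=(e_3+s-s^2+r)k^2+O(k^3).
\end{equation}
By Eq.~(\ref{Msmall}), the right side of Eq.~(\ref{disp}) is $-(P+Qs)k^2/(1+m_0)+O(k^3)$. This determines $e_3$ and proves Eq.~(\ref{long}).

At shorter wavelengths the flow can enhance growth, but only by a limited factor as long as $P<4$. (The value $P=4$ is the threshold of the short-wave hydrodynamic instability at a fixed surface \cite{rz}.) {\it For $P<4$, every nonoscillatory mode, at every $k$, obeys}
\begin{equation}
\beta\le\frac{vk}{1-P/4}.
\label{cap}
\end{equation}
For real $\beta\ge0$ we have $B<1/4$ and $M\ge0$. Hence $h=0$ would force $S=0$, and we may set $h=1$. Put $b=PB<1$, so that $(1-b)S=P\nu+Q\Psi$. Only $\beta>k$ needs to be considered, and then $\Phi>1$. If $\Psi\ge0$, then $S\ge0$, and Eq.~(\ref{Psi}) gives the contradiction $\Psi<0$. So $\Psi<0$, and Eq.~(\ref{law}) requires $\beta<\chi J\le J$. Equation~(\ref{J}) gives $(1-b)J\le\nu$, whence $\beta<\nu/(1-b)$.

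Since $\beta-\nu=\nu^2-k^2>\nu(\nu-k)$, it follows that $\nu<k+b/(1-b)$. Also $\lambda>k+1$ gives $b\le Pk^2/(2k+1)^2\le\bar Pk/(k+1)$, where $\bar P=P/4$. With $Y=1+(1-\bar P)k$,
\begin{equation}
\beta<\frac{k}{1-b}+\frac{b}{(1-b)^2}\le\frac{k}{1-\bar P}\left(1-\frac{\bar P^2}{Y^2}\right),
\end{equation}
which proves Eq.~(\ref{cap}).

The constant cannot be improved. For $\chi=1$, $Q=r=0$ and $a\to\infty$, Eq.~(\ref{disp}) becomes $\beta=\nu/(1-PB)$, and $\beta/k\to1/(1-P/4)$ at large $k$. For $\chi=0$, by contrast, Eq.~(\ref{law}) gives $\Psi\ge0$. Then $S\ge0$ and ${\cal F}=-MS\le0$, so slip with $P<4$ can only lower a real growth rate.

One might suspect that the slope $q=v$ depends on the condition $C=0$, since Ref.~\cite{ncc} finds $q=0$ when slow attachment leaves salt at the surface. It does not. Take $C_0=1-\zeta e^{-\xi}$ with $0<\zeta<1$, no flow, and constant deposit density, $J=\beta h$. The current is now $\partial_nC+Cv_n$, so $C_1=Ae^{-\lambda\xi}$ gives $J=-\nu A+(1-\zeta)\beta h$. Hence $A=-\zeta\beta h/\nu$, and the surface concentration changes by $\zeta h(1-\beta/\nu)$. Linearized Butler--Volmer kinetics has the form $\Psi/h=a\beta+a'\zeta(1-\beta/\nu)+rk^2$, with constant $a$ and $a'$. Exclusion of anions gives $\psi_1'(0)=\beta h$.

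Replace $w$ by $w(\xi-\ln\zeta)$, normalized so that $C_0w'=-1$ at $\xi=0$. The right side of Eq.~(\ref{green}) acquires the term $-(1-\zeta)w(0)g'(0)$. Equation~(\ref{key}) becomes $k[\zeta W(k+1)+(1-\zeta)w(0)]=1$, and the dispersion relation is
\begin{equation}
\beta\left[\zeta\frac{\beta}{\nu}W(\lambda)+(1-\zeta)w(0)\right]
+a\beta+a'\zeta\left(1-\frac{\beta}{\nu}\right)+rk^2=1 .
\end{equation}
As $k\to0$ at fixed $\beta/k>0$, both $\beta/\nu$ and $W(\lambda)/W(k+1)$ tend to one, so the left side tends to $\beta/k$. By the intermediate value theorem there is a root with $\beta/k\to1$. Thus $q=v$ at finite attachment rates as well. The reason is that a protrusion reaches electrolyte at a higher Ohmic potential, an effect that is lost if the overpotential is held uniform.

The dependence on current and concentration follows from a symmetry. Equation~(\ref{np}) is homogeneous in $C$. If ${\cal V}$ depends only on $v_n$ and $K$, and $P$ and $Q$ only on $V$, the problem for $C/c$ contains $I$ and $c$ only through $v$. The entire spectrum in a given cell is then a function of $I/c$.

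The exponent depends on the growth law. Suppose $\partial{\cal V}/\partial K$ is constant and $\partial{\cal V}/\partial v_n\propto v^{-\sigma}$, so that $r\propto1/v$ and $s\propto v^{-\sigma}$. At the maximum of Eq.~(\ref{BMT}), $2rk^2/(1-rk^2)=1-\theta$, where $\theta=sk/(1+sk)$. With $q=v$, the local exponent of that maximum is therefore
\begin{equation}
\delta=1+\frac{1-\theta}{2}+\sigma\theta=\frac32+\left(\sigma-\frac12\right)\theta .
\label{delta}
\end{equation}
By Eq.~(\ref{band}), the exact maximum without flow stays within 15\% of this curve at all currents. A Tafel law has $\sigma=1$ and gives $3/2<\delta<2$. A quadratic law $v_n\propto V^2$, as space-charge-limited conduction to tips of fixed size would suggest, gives $\delta=3/2$ whatever the magnitudes of $r$ and $s$.

I now compare these results with the run displayed in Ref.~\cite{db}, for which $c=0.1$~M and $j_0=112$~A/m$^2$. With $\Omega=7.1$~cm$^3$/mol, a compact film filling the gap would have a mean thickness of $0.9~\mu$m after 225~s. Whatever the flow, no more than about 4\% of its edge could have advanced by one 23~$\mu$m pixel. The measured interface therefore cannot have been such a film.

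With $t_-=0.6$ and $D=8.6\times10^{-10}$~m$^2$/s \cite{sch}, Eq.~(\ref{v}) gives $v=3.5~\mu$m/s and $\ell_D=0.25$~mm. The BMT coefficient used in Ref.~\cite{db} is $q_B=(\sqrt2\,\Omega j_0/nF)[1+RT\kappa/n^2F^2Dc]$, where $R$ is the gas constant and $T$ the temperature. The bracket was close to 2, so
\begin{equation}
\frac{v}{q_B}\simeq\frac{t_-}{2\sqrt2\,\Omega c}\simeq300,
\end{equation}
compared with a reported excess of order $10^3$. The fitted $q$ rose with $I$ and fell with $c$, as $v$ does. For a Tafel law with transfer coefficient $\alpha$, Eq.~(\ref{wagner}) gives $s=RT\kappa/\alpha nFj_0$. This is the kinetic part of the BMT value apart from a factor $\sqrt2$, so it is consistent that $s$ was found near its predicted size while $q$ was not. The observed collapse with $I/c$ is the symmetry noted above.

The comparison has limits. I have not derived the growth law, and so have not derived the value $\delta=1.37$. It lies 1.6 quoted errors below $3/2$, and taken literally it requires $\sigma<1/2$ in Eq.~(\ref{delta}), which polarization measurements could test. The twentyfold excess in the fitted $r$, and the absence of trends in the fitted $r$ and $s$, are not explained. The data were taken after only a few times $D/v^2$ and extend to $k\ell_D\gg1$, where a smooth, steadily moving envelope is an idealization. With flow, oscillatory modes and the range $P\ge4$ (above about 0.2~V for a smooth surface) are covered only at long wavelengths. Buoyancy is included only in Eq.~(\ref{sum}).

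To summarize, Eq.~(\ref{disp}) gives the growth rates of a ramified deposition front with diffusion, migration and electroconvective slip treated together. Its long-wave slope is the anion drift velocity for every growth law considered and every strength of slip. For voltage-controlled growth without flow it reproduces the BMT form to 15\% and makes the growth rates functions of $I/c$. The shape of the measured dispersion relation, its collapse with $I/c$, and most of its excess slope therefore need no electroconvection.

\end{document}
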